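# Maximal Delay of Stability Loss in the Presence of Multiple Eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an analytic slow–fast system passes through a Poincaré–Andronov–Hopf bifurcation, the loss of stability is delayed, and the delay is typically limited by a buffer point. Two kinds of singularities in complex time obstruct the known theory: a zero eigenvalue and a double eigenvalue. Neishtadt has shown that the first kind produces a buffer point. We treat the second kind. We prove a lower bound for the delay that depends only on the spectrum of the equilibrium and allows arbitrary multiple eigenvalues. Under one further condition, essentially that no eigenvalue lies between zero and the critical eigenvalue, a multiple eigenvalue does not stop the delay. The delay then continues to the level of a complex fold on the analytically continued slow solution, and we prove that it ends there. An example shows that the condition cannot be dropped. The results disprove Benoît's conjecture that a focus–node transition ends the delay, and they give explicit formulas for the maximal delay in the FitzHugh–Nagumo model.

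## 1. Introduction

We study slow–fast systems

$$\varepsilon x'=f(x,\kappa,\varepsilon),\qquad \kappa'=g(x,\kappa,\varepsilon),\qquad x\in\mathbb R^n,\ \kappa\in\mathbb R^m. \tag{1.1}$$

The prime denotes the derivative with respect to the slow time $\tau$. The special case $\kappa=\tau$ is called *a ramp*. Fix *a slow solution* $x=X(\tau)$, $\kappa=K(\tau)$, that is, a solution of (1.1) with $\varepsilon=0$. Put $A(\tau)=f_x(X,K,0)$, and suppose that two eigenvalues $\lambda_1,\lambda_2$ of $A$ cross the imaginary axis at $\tau=\tau_*$.

If the system is analytic, phase points stay near the slow solution for a slow time of order one after $\tau_*$ [2, 3]. Typically all phase points captured early enough depart near the same moment $\tau_*^+$, called *a buffer point* [4]. See [5] for a survey.

The known theory continues solutions along the level curves of $\operatorname{Re}\int\lambda_1d\tau$ in complex time [3], or along curves on which this function decreases [6]. The family of level curves typically ends at a point where an eigenvalue vanishes or where two eigenvalues coincide. Neishtadt [1] proved that a generic zero of $\lambda_1$ produces a buffer point, assuming that $\lambda_1$ stays simple on the way. He did not treat the double eigenvalue. Degenerate zeros were studied in [2, 4, 7].

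The closest work on double eigenvalues is that of Benoît [8]. He considered a focus that becomes a node during the delay, and he conjectured that the delay ends at this transition. Crossings of real eigenvalues are studied in [9]. Double eigenvalues cannot be avoided in applications. In the FitzHugh–Nagumo model, the standard example of the delay [10, 11], a double eigenvalue is always reached no later than a zero eigenvalue.

We prove three results.

- Theorem 1 bounds the delay from below in terms of a weight function in complex time. Nothing is assumed about multiplicities or Jordan blocks.
- Theorem 2 shows, under condition C below, that a multiple eigenvalue does not produce a buffer point. It also locates the buffer point when a complex fold lies beyond real or complex double eigenvalues.
- Theorem 3 gives the maximal delay in the FitzHugh–Nagumo model.

Two cases remain open here. We do not locate the buffer point when condition C fails, or when the first eigenvalue to vanish is not $\lambda_1$. Theorem 1 still applies in these cases.

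Our method does not continue solutions along paths. We construct an almost invariant slow manifold that is only smooth in complex time, with defect of order $e^{-h(\tau)/\varepsilon}$. The exponent $h$ can be raised by a local construction wherever its complex gradient differs from the eigenvalues of $-A$. This requires no diagonalisation, so multiple eigenvalues cause no difficulty. Raising $h$ in finitely many steps gives the defect with an arbitrarily small loss in the exponent. That accuracy is enough to justify a Melnikov integral, which we evaluate near the fold.

Deforming a weight while avoiding the characteristic set is an idea from microlocal analysis [12, 13]. The use of two special solutions of the Riccati equation at the fold is taken from [1].

## 2. Formulation of conditions

The functions $f,g$ are real-analytic in $x,\kappa$ and smooth in $\varepsilon$. The slow solution is defined on $I=[\tau_0,\tau_1]$, and $\det A\ne0$ there. Put

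$$\alpha(\tau)=\max_j\operatorname{Re}\lambda_j(\tau),\qquad r(\tau)=\int_{\tau_*}^\tau\alpha(\sigma)\,d\sigma .$$

We always assume $\alpha(\tau_0)<0$.

A complex value of $\tau$ is *regular* if the slow solution is holomorphic there, $f$ and $g$ continue holomorphically to the corresponding point, and $\det A\neq0$. A regular point may carry multiple eigenvalues. Let $\mathcal R\supset I$ be a domain of regular points, possibly many-sheeted, symmetric with respect to the real axis.

For a real function $h$ put $\nabla h=2\,\partial h/\partial\tau$. Thus $\nabla\operatorname{Re}F=F'$ for holomorphic $F$. For Lipschitz $h$, let $\nabla^*h(\tau)$ be the convex hull of the limit values of $\nabla h$ at $\tau$ (the Clarke gradient).

**Definition.** A symmetric Lipschitz function $h\ge0$ with compact support in $\mathcal R$ is *an admissible weight* if, wherever $h(\tau)>0$, the sets $-\theta\nabla^*h(\tau)$ with $0\le\theta<1$ contain no eigenvalue of $A(\tau)$.

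Theorem 1 needs nothing more. Theorem 2 uses the following conditions.

**A.** We have $\alpha<0$ on $[\tau_0,\tau_*)$ and $\alpha>0$ on $(\tau_*,\tau_1]$. On an open interval $J\ni\tau_*$ we have $\operatorname{Im}\lambda_1<0$ and $\lambda_2=\bar\lambda_1$, and all other eigenvalues have smaller real parts.

**B.** There is a bounded domain $D$ in the upper half-plane, bounded by a segment of $I$ around $\tau_*$ and by a curve $\Gamma$, with the following properties.

- All points of the closure $\overline D$ are regular, except possibly one point $\tau_c\in\Gamma$.
- The phase $\Psi=\int_{\tau_*}^\tau\lambda_1d\tau$ continues analytically to $D$ minus finitely many smooth *cuts*, which do not meet the real axis. We keep the notation $\lambda_1=\Psi'$.
- The function $\Phi=\operatorname{Re}\Psi$ is continuous on $\overline D$. It equals a constant $S$ on $\Gamma$ and is less than $S$ elsewhere. On the real segment, $\Phi\le r$.
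- The equation $r=S$ has roots $\tau_*^-<\tau_*<\tau_*^+$ in the interior of $I$.

**C.** Let $\mathcal L(\tau)$ be the convex hull of the limit values of $\lambda_1$ at $\tau$, together with their conjugates if $\tau$ is real. For $\tau\in\overline D\setminus\Gamma$ and $0\le\theta<1$, the set $\theta\mathcal L(\tau)$ contains no eigenvalue.

Off the cuts and the real axis, C says only that $\lambda_j/\lambda_1\notin[0,1)$ for all $j$.

**D.** The point $\tau_c$ is non-real and is *a generic fold*. This means that $X,K$ are holomorphic in $(\tau-\tau_c)^{1/2}$, that $f,g$ are holomorphic at their limit, that $\lambda_1\sim\mathrm{const}\,(\tau-\tau_c)^{1/2}$ with a non-zero constant, and that no other eigenvalue vanishes at $\tau_c$. Near $\tau_c$ there are no cuts, and $D$ is one curvilinear sector of opening $2\pi/3$. A smooth arc $\mathcal C$ in $D$ joins $\tau_c$ to a point $a\in J$ and meets the real axis transversally. It avoids the cuts, $\lambda_1$ is simple on it, and $\Phi$ has non-zero derivative along it except at $\tau_c$.

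**Remarks.** 1. The fold in D is the one described by conditions F, G and Lemma 2.1 of [1].

2. Conditions 5) and 6) of [1] imply that no ratio $\lambda_j/\lambda_1$, $j\ne1$, is positive in $D$. So C is much weaker in the complex domain. For $n>2$ our assumptions on the real axis are not implied by [1]. They hold if $\lambda_3,\dots,\lambda_n$ lie to the left of $\lambda_{1,2}$ and of the imaginary axis.

The cuts allow $D$ to grow past a complex double eigenvalue.

**Lemma 2.1.** *Assume A–C. Let $\lambda_1$ meet another eigenvalue $\tilde\lambda$ at a regular non-real point $\tau_d\in\Gamma$ away from the cuts. Suppose that $(\lambda_1-\tilde\lambda)^2$ has a simple zero there and that the remaining eigenvalues are not on the segment $[0,\lambda_1(\tau_d)]$. Let $\vartheta\in(-\pi,\pi]$ be the limit of $\arg(1-\tilde\lambda/\lambda_1)$ along the inner normal to $\Gamma$.*

*Then $|\vartheta|\ge\pi/4$. If $|\vartheta|>\pi/4$, then $\Psi$ continues to a neighbourhood of $\tau_d$ with one cut, pointing out of $D$, so that $\Phi$ is continuous and C holds in this neighbourhood.*

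## 3. Time of stability loss delay

Below, $c$ and $C$ are positive constants that may change from line to line, and $\varepsilon$ is sufficiently small. We consider solutions of (1.1) with $\kappa(\tau_0)=K(\tau_0)$ and $|x(\tau_0)-X(\tau_0)|\le c$. Such a solution *follows the slow solution up to $\tau'$* if

$$|x-X|+|\kappa-K|\le C\varepsilon\qquad\text{for }\tau_0+C\varepsilon|\ln\varepsilon|\le\tau\le\tau'.$$

**Theorem 1.** *For each admissible weight $h$ there is $c>0$ with the following property. Let $\tau'\in I$ be such that*

$$r(\tau)<r(\tau_0)\quad(\tau_0<\tau\le\tau'),\qquad r(\tau)-r(\sigma)\le h(\sigma)+c\quad(\tau_0\le\sigma\le\tau\le\tau').$$

*Then the solutions follow the slow solution up to $\tau'$.*

For example, suppose that the $d$-neighbourhood of $I$ in the metric $\min_j|\lambda_j|\,|d\tau|$ is relatively compact in $\mathcal R$. Then $h=(d-\operatorname{dist}(\cdot,I))_+$ is admissible. So a buffer point always requires that a non-regular point, or infinity, lie at a bounded distance in this metric. Multiple eigenvalues alone never produce one.

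**Theorem 2.** *Assume A–C.*

*a) If all points of $\Gamma$ are regular, the solutions follow the slow solution up to $\tau_*^++c$ for some $c>0$. This holds whatever multiple eigenvalues occur on $\overline D$.*

*b) If D holds and $\tau_*^+\in J$, then $\tau_*^+$ is a buffer point. The solutions follow the slow solution up to $\tau_*^+-C\varepsilon|\ln\varepsilon|$, and $|x-X|\ge c$ at some moment $\tau_*^++O(\varepsilon)$.*

*c) Let D hold for a ramp with $n=2$. Suppose that $J$ ends at a point $\tau_b<\tau_*^+$ where the discriminant of $A$ has a simple zero, and that the eigenvalues are real and distinct on $(\tau_b,\tau_*^+]$. Put $\Theta=\operatorname{Im}(\Psi(\tau_b)-\Psi(\tau_c))$, where $\Psi$ is continued to $\tau_c$ along $\mathcal C$.*

*Then there is a constant $\theta_0$ such that, for every $\varsigma>0$, the conclusion of b) holds for all small $\varepsilon$ with $|\cos(\Theta/\varepsilon+\theta_0)|\ge\varsigma$. For all small $\varepsilon$, the solutions follow the slow solution up to any fixed $\tau'<\tau_*^+$.*

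Condition C is not required on $\Gamma$. So if the family of level curves used in [1] is stopped by a double eigenvalue, part a) shows that the corresponding moment is not a buffer point. Part c) shows that the delay continues past a focus–node transition. There the level $S$ is computed with the weak eigenvalue, and the departure time with the strong one.

Now consider the FitzHugh–Nagumo model with a ramped current,

$$\varepsilon V'=V-V^3/3-W+\tau,\qquad\varepsilon W'=\beta(V-\gamma W),\qquad \beta>0,\quad 0<\gamma<1,\quad\beta\gamma<1 .$$

Put $k=(1/\gamma-1)^{1/2}$. The equilibrium $V=v$ is given by $\tau=v^3/3+k^2v$. It is unstable for $|v|<v_H=(1-\beta\gamma)^{1/2}$, and its eigenvalues are

$$\lambda_\pm(v)=\tfrac12\Big(1-\beta\gamma-v^2\pm\sqrt{(1+\beta\gamma-v^2)^2-4\beta}\Big).$$

**Theorem 3.** *Let $\tau_0$ be sufficiently negative.*

*a) Let $1+\beta\gamma>2\sqrt\beta$, and put $v_b=-(1+\beta\gamma-2\sqrt\beta)^{1/2}$. Then Theorem 2c) applies with $\Theta\neq0$. The buffer point corresponds to the root $v_+\in(v_b,0)$ of*

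$$\int_{v_b}^{v_+}\lambda_+(v)(v^2+k^2)\,dv=\int_{v_b}^{0}\lambda_-(v)(v^2+k^2)\,dv .$$

*b) Let $1+\beta\gamma<2\sqrt\beta$, and put $y_d=(2\sqrt\beta-1-\beta\gamma)^{1/2}$. Define*

$$E=\int_0^{y_d}\sqrt{4\beta-(1+\beta\gamma+y^2)^2}\,(k^2-y^2)\,dy,\qquad P(v)=\int_0^v(v_H^2-y^2)(y^2+k^2)\,dy .$$

*If $E<P(v_H)$, then Theorem 2b) applies, and the buffer point corresponds to the root $v_+\in(0,v_H)$ of $P(v_+)=E$. If $E>P(v_H)$, the solutions follow the equilibrium through the whole interval of instability.*

## 4. Auxiliary constructions

### 4.1. A linear estimate

We use the exponential dichotomy of slowly varying linear systems and its roughness [14, Lectures 4 and 6] in the following form.

**Lemma 4.1.** *Let $M(\ell)$ be a continuous matrix and $\varphi(\ell)$ a real $C^1$ function on $[0,L]$. Suppose that no eigenvalue of $M(\ell)$ has real part $d\varphi/d\ell$. If $\varepsilon\,du/d\ell=(M+M_1)u+b$ with $|M_1|$ sufficiently small, then $\tilde u=e^{-\varphi/\varepsilon}u$ satisfies*

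$$|\tilde u(\ell)|\le C\Big(e^{-c\ell/\varepsilon}|\tilde u(0)|+e^{-c(L-\ell)/\varepsilon}|\tilde u(L)|+\sup|e^{-\varphi/\varepsilon}b|\Big).$$

*If all real parts are less than $d\varphi/d\ell$, the second term is absent and the supremum is over $[0,\ell]$.*

### 4.2. Almost invariant graphs

Let $x_e(\kappa)$ be the branch of equilibria through $(X(\tau),K(\tau))$. *A graph* over a domain $U\Subset\mathcal R$ is an $\varepsilon$-dependent function

$$Y(\tau,\kappa)=x_e(\kappa)+O(\varepsilon),$$

smooth in $\tau\in U$ and holomorphic in $\kappa$ for $|\kappa-K(\tau)|<\varrho$. The radius $\varrho$ does not depend on $\varepsilon$, and we reduce it finitely many times without comment. *The defect* of $Y$ is the 1-form

$$\omega=\varepsilon(Y_\tau d\tau+Y_{\bar\tau}d\bar\tau)+\big(\varepsilon Y_\kappa\, g(Y,\kappa,\varepsilon)-f(Y,\kappa,\varepsilon)\big)d\tau .$$

It is holomorphic in $\kappa$. Along any solution of (1.1), the deviation $u=x-Y(\tau,\kappa)$ satisfies

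$$\varepsilon\,du=\mathcal Au\,d\tau-\omega,\qquad \mathcal A=\int_0^1(f_x-\varepsilon Y_\kappa g_x)(Y+\theta u,\kappa,\varepsilon)\,d\theta . \tag{4.1}$$

Here $\mathcal A=A+O(\varepsilon+|u|+|\kappa-K|)$.

The next lemma is the main tool.

**Lemma 4.2.** *Let $h$ be admissible, let $\nu>0$, and let $U\Subset\mathcal R$ be a symmetric domain containing $I$ and the support of $h$. Then there is a graph over $U$, real for real arguments, with defect $O(\varepsilon e^{(\nu-h)/\varepsilon})$.*

We also need the classical version with an unspecified exponent [3].

**Lemma 4.3.** *Over any $U\Subset\mathcal R$ there is a graph $Y^0$, holomorphic in $\tau$, with defect $O(e^{-c/\varepsilon})$. It suffices that $f,g$ be holomorphic and $O(\varepsilon)$-close to their limits as $\varepsilon\to0$.*

### 4.3. Solutions near a fold

Assume D and put $w=\Psi-\Psi(\tau_c)$. Choose $s=\mathrm{const}\cdot(\tau-\tau_c)$ so that $w=-\frac43s^{3/2}+O(s^2)$ and $D$ is tangent to the sector $|\arg s|<\pi/3$. Let $e_1$ be a holomorphic eigenvector for $\lambda_1$.

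Let $B$ be the invertible block of the matrix of the fast system at the fold, written in the time $s$. We suppose that $eB$ has no imaginary eigenvalue when $\arg e$ is a multiple of $\pi/12$. Otherwise we rotate all the figures below by a small angle, which affects none of the estimates.

Let $T_\pm$ be the open triangles with vertices $0$, $de^{\pm2\pi i/3}$, $de^{\mp\pi i/6}$. Put $s_0=d/10$.

**Lemma 4.4.** *Let $d$ be small and $|k_0|\le\varepsilon s_0^{-1/4}$. There are two solutions $(x_\pm,\kappa_\pm)$ of (1.1) with $\kappa_\pm(s_0)=K(s_0)+k_0$. They are holomorphic and $O(\varepsilon)$-close to the slow solution on compact subsets of $T_\pm$. At each fixed $s_1\in(0,s_0)$,*

$$x_+-x_-=Qe^{w/\varepsilon}(e_1+o(1)),\qquad\kappa_+-\kappa_-=o(e^{\operatorname{Re}w/\varepsilon}),\qquad c\le|Q|\le C.$$

*For a ramp, with $k_0=0$, the number $Q$ has a limit as $\varepsilon\to0$.*

## 5. Proof of Theorem 1

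Here and in Section 6, $\nu>0$ is a small number that is fixed last. Constants in exponents do not depend on $\nu$. Other constants may.

Take a smooth symmetric function $\chi\ge0$ with compact support in $\mathcal R$, equal to 1 near $I$ and near the support of $h$. Choose $c_0>0$ with $c_0|\nabla\chi|<\min_j|\lambda_j|$. The weight $(h-\nu)_++c_0\chi$ is admissible for every $\nu$. Lemma 4.2 gives a graph whose defect on $I$ is $O(\varepsilon e^{(C\nu-\hat h)/\varepsilon})$, where $\hat h=h+c_0$.

By the Tikhonov–Vasil'eva theorem [15], we have $u=O(\varepsilon)$ and $\kappa-K=O(\varepsilon)$ at some moment $\tau_0'=\tau_0+O(\varepsilon|\ln\varepsilon|)$. As long as $|u|\le\sqrt\varepsilon$, we have $\kappa-K=O(\sqrt\varepsilon)$. So Lemma 4.1 applies to (4.1) with $\varphi=r+\nu\tau$. It gives

$$|u(\tau)|\le C\varepsilon\Big(e^{(r(\tau)-r(\tau_0')+\nu(\tau-\tau_0'))/\varepsilon}+\max_{\tau_0\le\sigma\le\tau}e^{(r(\tau)-r(\sigma)-\hat h(\sigma)+C\nu)/\varepsilon}\Big). \tag{5.1}$$

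Take $c=c_0/2$ in the statement of the theorem. For small $\nu$ both exponents are non-positive up to $\tau'$. Hence $u=O(\varepsilon)$ up to $\tau'$, and then $\kappa-K=O(\varepsilon)$. $\square$

## 6. Proof of Theorem 2

### 6.1. The weight

Put $H=S-\Phi$ on $\overline D$. Extend $H$ by symmetry, and by zero elsewhere. Conditions A and B give $H+r\ge S$ on $I$. Where $H>0$ we have $-\nabla^*H\subset\mathcal L$.

If all points of $\Gamma$ are regular, then $H$ is admissible by C, and Theorem 1 gives part a). In general $(H-\nu)_+$ is admissible, so the solutions follow the slow solution up to any fixed $\tau'<\tau_*^+$.

Now assume D. Include in $\mathcal R$ a small sector $|\arg s|<\pi$ at $\tau_c$ and its mirror image. The arc $\mathcal C$ has an equation $\operatorname{Im}w=q(\operatorname{Re}w)$. We modify it near $\tau_c$ so that $q=0$ near zero. Put

$$p=\operatorname{Im}w-q(\operatorname{Re}w),$$

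and let $\Pi=\{|p|<p_0\}$ be a narrow strip around $\mathcal C$. Take a smooth function $\chi_0$ with $\chi_0(0)=0$, $\chi_0(p)>0$ for $p\neq0$, and $\chi_0(p)=1$ for $|p|\ge p_0/2$.

Define a symmetric Lipschitz function $\chi\ge0$ as follows.

- Near $\overline D\cup I$, in the closed upper half-plane, $\chi=\chi_0(p)$ in $\Pi$ and $\chi=1$ outside $\Pi$.
- Near $\tau_c$, we put $\chi=\chi_0(\operatorname{Im}w)$ for $|\arg(-w)|<\pi$ and $\chi=0$ for the other values of the argument.
- Outside a slightly larger neighbourhood, $\chi=0$.

Put $h=H+\delta\chi$. We claim that there is $\delta>0$ such that

$$\big((H-\nu)_++\delta\chi-\nu\big)_+$$

is admissible for all small $\nu$.

Its support avoids $\tau_c$. The outer truncation only multiplies gradients by numbers in $[0,1]$. On $\overline D\setminus\Pi$ the function $\chi$ is locally constant, so C applies. Away from $\overline D$ and $\Pi$, the gradient is $O(\delta)$ and the eigenvalues are bounded away from zero.

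At non-real points of $\Pi$, minus the gradient has the form

$$\mu=\lambda_1\big(\theta'+\delta\,(i+\dot q)\,\dot\chi_0\big),\qquad0\le\theta'\le1,$$

where dots denote derivatives of functions of one variable. If $\theta\mu=\lambda_1$, then $\dot\chi_0=0$, and so $\theta\theta'=1$. This is impossible for $\theta<1$. By C and D, the other eigenvalues stay at a positive distance from $[0,\lambda_1]$ in $\Pi$. So they are avoided if $\delta$ is small.

At real points of $\Pi$ we must consider the segment $[\mu,\bar\mu]$, with $\theta'=1$. Put $Z=(1+i\dot q)/\lambda_1$. This vector is tangent to the lines $p=\mathrm{const}$, and $\operatorname{Im}Z>0$. We have

$$\operatorname{Re}(\mu Z)=\operatorname{Re}(\lambda_1Z)=1,\qquad\operatorname{Re}(\bar\mu Z)=1+2\operatorname{Im}\mu\operatorname{Im}Z<1 .$$

So $\theta[\mu,\bar\mu]$ does not contain $\lambda_1$. By symmetry it does not contain $\lambda_2$. The remaining eigenvalues lie outside the closed triangle with vertices $0,\lambda_1,\lambda_2$, by A and C. This proves the claim.

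Lemma 4.2 now gives a graph $Y$ with

$$\omega=O(\varepsilon e^{(3\nu-h)/\varepsilon}). \tag{6.1}$$

Call a quantity *negligible* if it is $O(e^{(C\nu-c)/\varepsilon})$ with $c,C$ independent of $\nu$.

### 6.2. A contour and an adjoint solution

Fix a small $d$, and then fix $s_1>0$ much smaller than $d$. Consider the segments

$$\Sigma_\pm=\{s_1+\ell e^{\pm2\pi i/3}:\ -s_1/10\le\ell\le2s_1\}\subset T_\pm .$$

At their ends $b_\pm=\pm i\sqrt3\,s_1$ we have $\operatorname{Re}w>0$. The function $\operatorname{Re}w$ decreases along $\Sigma_\pm$, starting from $b_\pm$.

Join $b_\pm$ to the real axis by the lines $p=\mathrm{const}$, which we call *the sides*. They end at two points $a_-<a<a_+$ of $J$. The sides, the broken line $b_+s_1b_-$ and the segment $[a_-,a_+]$ bound a region $\Omega$.

Take a simply connected domain $G\Subset\mathcal R$ containing $\overline\Omega$, $\Sigma_\pm$ and $[s_1,s_0]$, such that $\lambda_1$ is simple and $h\ge c$ on $G$. By construction,

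$$h+\operatorname{Re}w\ge0\ \text{ on }\overline\Omega\cup\Sigma_\pm,\qquad h+\operatorname{Re}w\ge c\ \text{ on the sides}, \tag{6.2}$$

$$h+r\ge S+c\ \text{ on }I\setminus(a_-,a_+). \tag{6.3}$$

Let $Y^0$ be given by Lemma 4.3 over $G$. Let $\kappa^0$ be the holomorphic solution of $\kappa'=g(Y^0,\kappa,\varepsilon)$ that coincides at $\tau=a$ with the real solution under study. Then $\kappa^0-K=O(\varepsilon)$.

Near the fold, $\partial x_e/\partial\kappa=O(|s|^{-1/2})$, and the coefficient of $\varepsilon$ in $Y^0-x_e$ is $O(|s|^{-1})$. So Gronwall's lemma gives $|\kappa^0-K|\le C\varepsilon|\ln d|$ at $s_0$, with $C$ independent of $d$. We may therefore apply Lemma 4.4 with $\kappa_\pm(s_0)=\kappa^0(s_0)$.

On compact subsets of $G$ the following differences are negligible.

1. *The difference $Y-Y^0$ and its $\kappa$-derivative.* Solve $\kappa'=g(Y,\kappa,\varepsilon)$ on a short segment in a direction $e$ such that $eA$ has no imaginary eigenvalue. Along it, $Y-Y^0$ satisfies an equation of the form (4.1) with negligible forcing. Apply Lemma 4.1 with $\varphi=0$, and then Cauchy's estimate.
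2. *The differences $x_\pm-Y^0$ and $\kappa_\pm-\kappa^0$ on $\Sigma_\pm\cup[s_1,s_0]$.* The first is treated in the same way. The second then follows from Gronwall's lemma.
3. *The same differences for the real solution, on a fixed neighbourhood of $[a_-,a_+]$.* This follows from (5.1), since $r(a)<S$.

Put $\mathcal A^0=(f_x-\varepsilon Y^0_\kappa g_x)(Y^0,\kappa^0,\varepsilon)=A+O(\varepsilon)$. For a row vector $l$ with $le_1=1$, consider the equation

$$\varepsilon l'=\Lambda l-l\mathcal A^0,\qquad\Lambda=l(\mathcal A^0e_1-\varepsilon e_1').$$

At $\varepsilon=0$ the left eigenvector for $\lambda_1$ is an equilibrium. Its eigenvalues $\lambda_1-\lambda_j$ are non-zero. Lemma 4.3 gives a holomorphic $l$ that solves this equation with an exponentially small error. Multiplying $l$ by $\exp(-\varepsilon^{-1}\int\Lambda)$, we obtain a holomorphic row vector

$$\psi=Ne^{-w/\varepsilon}l,\qquad c\le|N|\le C,\qquad\varepsilon\psi'+\psi\mathcal A^0=O(e^{-c/\varepsilon}|\psi|). \tag{6.4}$$

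We normalise $N(s_1)=1$. For a ramp, $(\Lambda-\lambda_1)/\varepsilon$ converges as $\varepsilon\to0$, and hence so does $N$.

### 6.3. The Melnikov integral

Put $\omega^\circ=\omega(\tau,\kappa^0(\tau))$. By (6.1) and (6.2), $|\psi||\omega|=O(e^{3\nu/\varepsilon})$ on $\overline\Omega\cup\Sigma_\pm$. Omitting the arguments $\kappa^0$ and $\varepsilon$, we have

$$\omega^\circ=\varepsilon\,d\big[Y(\tau,\kappa^0)\big]+\big[\varepsilon Y_\kappa(g(Y)-g(Y^0))-f(Y)\big]d\tau .$$

Therefore

$$d(\psi\omega^\circ)=\Big\{\big[\varepsilon\psi'+\psi(f_x-\varepsilon Y_\kappa g_x)\big]Y_{\bar\tau}-\varepsilon\psi Y_{\kappa\bar\tau}\big(g(Y)-g(Y^0)\big)\Big\}\,d\tau\wedge d\bar\tau .$$

The function $\varepsilon Y_{\bar\tau}$ is a component of $\omega$. So this 2-form is negligible by (6.4), item 1 above and Cauchy's estimate. The form $\psi\omega^\circ$ is itself negligible on the sides. By Stokes' formula,

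$$\int_{a_-}^{a_+}\psi\omega^\circ=\pm\int_{b_+s_1b_-}\psi\omega^\circ+\text{negligible}. \tag{6.5}$$

Let $u$ be the deviation from $Y$ of one of our three solutions. Items 1–3 show that $\mathcal A-\mathcal A^0$ and $\psi(\omega-\omega^\circ)$ are negligible along it. Hence (4.1) gives

$$\varepsilon\,d(\psi u)=-\psi\omega^\circ+\text{negligible}\qquad\text{wherever }|\psi||u|=O(e^{C\nu/\varepsilon}). \tag{6.6}$$

For the real solution, this bound holds near $[a_-,a_+]$ by (5.1) with $\hat h=h$, because $r(\tau_0)>S$. By (6.3), $\psi u$ is negligible at $a_-$.

To bound $u_\pm=x_\pm-Y(\tau,\kappa_\pm)$, orient $\Sigma_\pm$ away from $b_\pm$. Choose a $C^1$ function $\varphi$ on $\Sigma_\pm$ with the following properties:

- $\varphi-\operatorname{Re}w$ vanishes at $b_\pm$, has positive derivative, and is at most $\nu$ up to $s_1$;
- $\varphi\ge0$ at the far end;
- the derivative of $\varphi$ is $O(s_1^{1/2})$.

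This is possible because $w=O(s_1^{3/2})$ on $\Sigma_\pm$. The last property keeps the derivative of $\varphi$ inside the spectral gap of $B$. Lemma 4.1 and (6.1) then give $|\psi||u_\pm|=O(e^{4\nu/\varepsilon})$ between $b_\pm$ and $s_1$. Also, $\psi u_\pm$ is negligible at $b_\pm$, because $\operatorname{Re}w>0$ there.

Integrate (6.6) along the three segments and use (6.5). By Lemma 4.4,

$$(\psi u)(a_+)=\pm\,\psi\,(u_+-u_-)\big|_{s_1}+\text{negligible}=\pm Q(1+o(1)). \tag{6.7}$$

By (6.3) and (6.6), the same formula holds at all points of a fixed interval $[a_+,a']$.

### 6.4. Departure from a focus

On $J$ decompose the real vector $u$ into its complex coordinate $z$ along $e_1$ and its component $\eta$ corresponding to $\lambda_3,\dots,\lambda_n$. Put $\mathcal E=e^{(r-S)/\varepsilon}$. For $\tau\ge a_+$, relations (4.1), (6.1) and (6.3) give

$$\varepsilon z'=\lambda_1z+R_1,\qquad\varepsilon\eta'=A_\eta\eta+R_2,\qquad R_j=O\big((\varepsilon+|u|+|\kappa-K|)|u|+e^{-c/\varepsilon}\mathcal E\big). \tag{6.8}$$

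The eigenvalues of $A_\eta$ have real parts less than $\alpha$.

On $[a_+,a']$, formula (6.7) gives $|z|\le C(\mathcal E+\varepsilon|\eta|)$. We also have $|\eta(a_+)|\le Ce^{C\nu/\varepsilon}\mathcal E$. For small $\nu$, Lemma 4.1 with $\varphi=r$ gives $\eta(a')=O(\varepsilon\mathcal E)$. Using (6.7) again, we obtain

$$c\,\mathcal E\le|z|\le C\mathcal E,\qquad\eta=o(\mathcal E)\qquad\text{at }\tau=a'. \tag{6.9}$$

Let $T=\tau_*^+-O(\varepsilon)$ be the moment at which $\mathcal E$ reaches a small constant $c_1$. Suppose that

$$C_1^{-1}\mathcal E\le|z|\le C_1\mathcal E,\qquad|\eta|\le|z|$$

on an interval $[a',\tau]$ with $\tau\le T$. Then $\varepsilon^{-1}\int|u|\le CC_1c_1$ over this interval. If $C_1c_1\le1$, it follows that $\kappa-K=O(\varepsilon)$.

The first equation in (6.8) now gives $c\,\mathcal E\le|z|\le C\mathcal E$ with constants independent of $C_1$. The second gives $|\eta|\le(o(1)+CC_1^2c_1)\mathcal E$. Choose $C_1$ large and then $c_1$ small. The supposed inequalities then hold with a margin, so they hold up to $T$.

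Thus $u=O(\varepsilon)$ up to $\tau_*^+-C\varepsilon|\ln\varepsilon|$, and $|u(T)|\ge c$. This proves part b).

### 6.5. Departure from a node

In case c), $Q$ and $N$ have limits. So (6.7) gives

$$z(a')=(Q_1+o(1))e^{w(a')/\varepsilon},\qquad Q_1\neq0 .$$

Fix $\tau'\in(\tau_b,\tau_*^+)$. On $[a',\tau']$ the deviation $u$ is exponentially small. Also $Y=X+\varepsilon X_1+O(\varepsilon^2)$ with analytic $X_1$, as in item 1 of Section 6.2. Hence $\mathcal A=A+\varepsilon A_1+O(\varepsilon^2)$ with analytic $A_1$.

The matrix $A(\tau_b)$ is not scalar, because the zero of the discriminant is simple. So near $\tau_b$ the system $\varepsilon u'=(A+\varepsilon A_1)u$ reduces to a second-order equation with a simple turning point. The uniform Airy approximation [16, Ch. 11, §3] gives two facts.

First, the Cauchy matrix from $\sigma$ to $\tau\ge\sigma$ is $O(\varepsilon^{-1/3}e^{(r(\tau)-r(\sigma))/\varepsilon})$.

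Second, a real solution with coordinate $z$ at $a'$ takes at $\tau'$ the value

$$e^{(r(\tau')-r(a'))/\varepsilon}\Big(\operatorname{Re}\big[Q_2\,z\,e^{i\operatorname{Im}(\Psi(\tau_b)-\Psi(a'))/\varepsilon}\big]\,e_s+o(|z|)\Big).$$

Here $Q_2\ne0$ is a constant and $e_s$ is an eigenvector of the larger eigenvalue. The real part is the coefficient of the growing Airy function.

By the first fact and Duhamel's formula, the term $O(\varepsilon^2)$ and the defect contribute only $o(\mathcal E)$. Therefore

$$u(\tau')=\mathcal E\big(|Q_1Q_2|\cos(\Theta/\varepsilon+\theta_0)\,e_s+o(1)\big).$$

If the cosine is at least $\varsigma$ in modulus, then (6.9) holds at $\tau'$, with $z$ and $\eta$ the strong and weak coordinates. The argument following (6.9) completes the proof. $\square$

## 7. Proofs of lemmas about graphs

**Proof of Lemma 4.2.**

*Smoothing.* Replace $h$ by a mollification of $\theta(h-\nu/2)_+$, with $\theta<1$ close to 1 and with a small radius of mollification. The new function is smooth, symmetric, non-negative, and at least the old one minus $\nu$. The Clarke gradient is convex and upper semicontinuous. So, by compactness,

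$$-t\nabla h(\tau)\ \text{ is not an eigenvalue of }A(\tau)\qquad\text{for }0\le t\le1. \tag{7.1}$$

The graph $Y=x_e$ has defect $O(\varepsilon)$. It therefore suffices to prove the following statement, with $\delta>0$ independent of $t\in[0,1]$.

> Put $\varphi=-th$. If a graph over $U$ has defect $O(\varepsilon e^{\varphi/\varepsilon})$, then there is a graph over a neighbourhood of the support of $h$ with defect $O(\varepsilon e^{(\varphi-\delta)/\varepsilon})$.

Indeed, glue the new graph to $x_e$ by a cut-off in the region where $h=0$. The gluing creates a defect $O(\varepsilon)$ in that region only. So $t$ can be increased by $\delta/\max h$, and we reach $t=1$ in finitely many steps.

*Local invariant graphs.* Fix a point $\zeta$ of the support and put $A_\zeta=A(\zeta)$. By (7.1) there is a direction $e$ such that $e(A_\zeta-\nabla\varphi(\zeta))$ has no imaginary eigenvalue. Let $P^-$ and $P^+$ be its spectral projections for the left and right half-planes.

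Take a small narrow rhombus centred at $\zeta$, with long diagonal $[\zeta^-,\zeta^+]$ in the direction $e$. For $\tau$ in the rhombus and $\sigma\in[\zeta^\pm,\tau]$,

$$|e^{A_\zeta(\tau-\sigma)/\varepsilon}P^\pm|\le Ce^{(\varphi(\tau)-\varphi(\sigma)-c|\tau-\sigma|)/\varepsilon}. \tag{7.2}$$

The rhombus does not depend on $Y$, and it serves for all nearby values of $t$.

We seek a solution of (1.1) with a prescribed value $\kappa(\zeta)$ and with $P^\pm u(\zeta^\pm)=0$. By (4.1), this means

$$u(\tau)=\frac1\varepsilon\sum_\pm\int_{\zeta^\pm}^\tau e^{A_\zeta(\tau-\sigma)/\varepsilon}P^\pm\big[(\mathcal A-A_\zeta)u\,d\sigma-\omega\big]. \tag{7.3}$$

First consider (7.3) on the diagonal, in the norm $\|u\|=\sup|u|e^{-\varphi/\varepsilon}$. Given $u$, determine $\kappa$ from $\kappa'=g(Y+u,\kappa,\varepsilon)$. Since $\varphi\le0$, the function $\kappa$ depends on $u$ in a Lipschitz way, from this norm to the uniform norm. It enters (7.3) only through $\mathcal Au$ and $\omega$. On a ball $\|u\|\le C\varepsilon$, their $\kappa$-derivatives are $O(\varepsilon e^{\varphi/\varepsilon})$.

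The matrix $\mathcal A-A_\zeta$ is small. So (7.2) shows that the right-hand side of (7.3) is a contraction of such a ball. The fixed point is holomorphic in $\kappa(\zeta)$.

Now continue this solution analytically to rhombi with the same long diagonal and growing width. On any such rhombus where $|u|\le\sqrt\varepsilon$, equation (7.3) holds with straight paths of integration. Then (7.2) gives $\|u\|\le C\varepsilon$. It follows that $\kappa$ stays $O(\varepsilon)$-close to a slow solution. So the continuation reaches the whole rhombus.

The map $\kappa(\zeta)\mapsto\kappa(\tau)$ is $O(\varepsilon)$-close to the slow flow, so it is invertible on a smaller ball. Thus our solutions fill a holomorphic graph $Y_\zeta$ over the rhombus. It has zero defect, and

$$Y_\zeta-Y=O(\varepsilon e^{\varphi/\varepsilon}).$$

*Gluing.* Cover the support by finitely many of these rhombi, each shrunk by one half about its centre. Let $\tau$ belong to the shrunken rhombi of $\zeta$ and $\xi$. Take a solution lying on $Y_\zeta$ and consider its deviation from $Y_\xi$. This deviation satisfies (4.1) with $\omega=0$. It is $O(\varepsilon e^{\varphi/\varepsilon})$ on a segment of fixed length, centred at $\tau$, in the direction $e$ chosen for $\zeta$. Lemma 4.1 gives

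$$Y_\zeta-Y_\xi=O(\varepsilon e^{(\varphi-\delta)/\varepsilon}) \tag{7.4}$$

near $\tau$. By compactness of $[0,1]$, the number $\delta$ can be taken independent of $t$.

Put $\tilde Y=\sum\chi_\zeta Y_\zeta$, where $\chi_\zeta(\tau)$ is a partition of unity subordinate to the shrunken rhombi. Locally $\tilde Y=Y_\xi+Z$, where $Z=\sum\chi_\zeta(Y_\zeta-Y_\xi)$. The defect of $\tilde Y$ is

$$O\big(|Z|+\varepsilon|Z_\tau|+\varepsilon|Z_{\bar\tau}|+\varepsilon|Z_\kappa|\big).$$

By (7.4) and Cauchy's estimates on discs of radius $\varepsilon$, this is $O(\varepsilon e^{(\varphi-\delta)/\varepsilon})$. Finally, if the rhombi and the cut-offs are chosen symmetrically, all the graphs are real for real arguments. $\square$

**Proof of Lemma 4.3.** Treat $\tau$ as an extra slow variable. Start from $Y=x_e$, write the defect as $\omega_0\,d\tau$, and iterate

$$Y\mapsto Y+f_x(x_e,\kappa,0)^{-1}\omega_0 .$$

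The new defect is $O(\varepsilon|\omega_0|+\varepsilon|\partial\omega_0|)$, where $\partial$ stands for the derivatives in $\tau$ and $\kappa$. So each step halves the defect if the domain is reduced by $C\varepsilon$. The corrections add up to $O(\varepsilon)$. We can make $c/\varepsilon$ steps. $\square$

## 8. Proofs of lemmas about singular points

**Proof of Lemma 2.1.** Write $\lambda_1=\lambda_0+\Delta^{1/2}$ and $\tilde\lambda=\lambda_0-\Delta^{1/2}$. Put $\mu=\Delta^{1/2}/\lambda_0$ and $F=\int_{\tau_d}^\tau\Delta^{1/2}d\tau$. Near $\tau_d$, the ratio $\tilde\lambda/\lambda_1$ lies in $(0,1)$ exactly when $\mu>0$.

Along a ray at an angle $\phi$ to the inner normal, with $|\phi|<\pi/2$, we have

$$\arg\mu\to\vartheta+\phi/2,\qquad\arg F\to\pi+\vartheta+3\phi/2 .$$

So C implies $|\vartheta|\ge\pi/4$.

If $|\vartheta|>\pi/4$, then the limit of $\arg F$ is a multiple of $2\pi$ on one of these rays. Let $\zeta=F^{2/3}$ be the holomorphic coordinate whose positive axis is tangent to this ray. Then $\operatorname{Re}(\zeta'/\lambda_0)<0$ near $\tau_d$.

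Cut along $\zeta<0$. On the cut $\operatorname{Re}F=0$, so $\Phi$ is continuous. We have $\mu=\frac32\zeta^{1/2}\zeta'/\lambda_0$ with $\operatorname{Re}\zeta^{1/2}\ge0$. Hence $\mu$ is never positive. On the cut $\mu$ is non-real, so the segment $\mathcal L=[\lambda_1,\tilde\lambda]$ does not lie on a line through zero. This gives C. $\square$

**Proof of Lemma 4.4.**

*Equations.* Use $s$ as time, and write $\lambda=dw/ds=-2\sqrt s+O(s)$. Put $\kappa=K+k$. Let $\xi=(y,\eta)$ be the coordinates of $x-X$ in a basis that is holomorphic in $\sqrt s$ and separates $e_1$ from the other spectral subspace.

Differentiating the identity $f(X,K,0)=0$ with respect to $\sqrt s$ shows that $X-X(0)$ is parallel to $e_1(0)$ up to $O(s)$. Since $\lambda$ is of exact order $\sqrt s$, the coefficient of $y^2$ in the equation for $y$ is non-zero. Scale $e_1$ so that this coefficient equals 1 at $s=0$. Then $X=X(0)-\sqrt s\,e_1(0)+O(s)$, and the system becomes

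$$\varepsilon y'=\lambda y+y^2+\frac{\varepsilon}{2\sqrt s}+F_1,\qquad\varepsilon\eta'=B\eta+F_2,\qquad k'=F_3 . \tag{8.1}$$

Taylor's formula gives

$$\begin{aligned}F_1&=O\big(\varepsilon+|k|+\varepsilon|s|^{-1/2}|\xi|+|\eta||\xi|+(|s|^{1/2}+|y|)|y|^2\big),\\ F_2&=O\big(\varepsilon+|k|+\varepsilon|s|^{-1/2}|\xi|+|s|^{1/2}|\eta|+|\xi|^2\big),\\ F_3&=O(\varepsilon+|k|+|\xi|),\end{aligned}$$

with the corresponding estimates for the derivatives in $\xi$ and $k$.

*Existence.* We work in the shifted triangle $T_++M\varepsilon^{2/3}$. The case of $T_-$ is symmetric. We invert the linear parts of (8.1) by integrating along straight segments.

For $y$, start from zero at the upper vertex. Along these segments $\arg ds\in[-\pi/3,-\pi/4]$ and $\arg s\in[-\pi/6,2\pi/3]$. Hence $\operatorname{Re}w$ decreases at a rate at least $c|s|^{1/2}$. Moreover, $|s|$ on the segment is at least $c$ times its value at the endpoint. So a forcing $O(|s|^{-1/2})$ produces $y=O(|s|^{-1})$.

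For the component of $\eta$ belonging to an eigenvalue $\mu$ of $B$, start from zero at the vertex where $\operatorname{Re}(\mu s)$ is largest. The kernel decays like $e^{-c\ell/\varepsilon}$, where $\ell$ is the distance along the segment. So a forcing $O(|s|^{-3/4})$ produces $\eta=O(|s|^{-3/4})$.

For $k$, start from $k_0$ at $s_0$. A forcing $O(|s|^{-1})$ contributes $O(d^{1/4}|s|^{-1/4})$.

Consider the ball of holomorphic functions

$$|y|\le L\varepsilon|s|^{-1},\qquad|\eta|\le L\varepsilon|s|^{-3/4},\qquad|k|\le L\varepsilon|s|^{-1/4}. \tag{8.2}$$

We have $\varepsilon|s|^{-3/2}\le CM^{-3/2}$. Fix $L$ large enough to absorb $k_0$ and the forcing $\varepsilon/(2\sqrt s)$. The remaining terms have relative size and Lipschitz constant at most $C(L)(M^{-3/2}+d^{1/4})$. So for large $M$ and small $d$ we have a contraction. This gives the two solutions. On the ball, $F_1=O(\varepsilon|s|^{-1/4})$.

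*The Riccati limit.* Put $s=\varepsilon^{2/3}\sigma$ and $\zeta_\pm=\varepsilon^{-1/3}(y_\pm-\sqrt s)$. By (8.1) and (8.2), every limit of $\zeta_\pm$ as $\varepsilon\to0$ satisfies

$$d\zeta/d\sigma=\zeta^2-\sigma,\qquad\zeta=-\sqrt\sigma+O(1/\sigma)$$

in the corresponding sector. Write $\zeta=-\phi^{-1}d\phi/d\sigma$. Then $\phi$ solves the Airy equation and decays along the ray $\arg\sigma=\pm\pi/2$. Hence $\phi$ is proportional to $\operatorname{Ai}(e^{\mp2\pi i/3}\sigma)$.

These two functions are linearly independent. Let $\delta y,\delta\eta,\delta k$ denote the differences of the two solutions. At $s_a=M_1\varepsilon^{2/3}$, with a fixed large $M_1>2M$, we obtain

$$\delta y(s_a)=\varepsilon^{1/3}(c_a+o(1)),\quad c_a\neq0,\qquad\delta\eta(s_a)=O(\varepsilon^{1/2}). \tag{8.3}$$

*The difference.* On $[s_a,2s_0]$, equation (8.1) and Cauchy's estimate for $y'$ give

$$y_\pm=\frac{\varepsilon}{4s}+O(\varepsilon s^{-3/4}+\varepsilon^2s^{-5/2}).$$

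Therefore

$$\begin{aligned}\varepsilon\,\delta y'&=\tilde\Lambda\,\delta y+O(\varepsilon/s)\,\delta\eta+O(1)\,\delta k,\\ \varepsilon\,\delta\eta'&=(B+O(s^{1/2}))\,\delta\eta+O(\varepsilon/s)\,\delta y+O(1)\,\delta k,\\ \delta k'&=O(|\delta y|+|\delta\eta|+|\delta k|),\qquad\delta k(s_0)=0,\end{aligned}$$

where

$$\tilde\Lambda=\lambda+\frac{\varepsilon}{2s}+O(\varepsilon s^{-3/4}+\varepsilon^2s^{-5/2}).$$

Put $E(s)=\exp(\varepsilon^{-1}\int_{s_a}^s\tilde\Lambda\,ds)$. Then

$$E(s)=e^{(w(s)-w(s_a))/\varepsilon}(s/s_a)^{1/2}e^{O(1)}. \tag{8.4}$$

Let $\gamma_0>0$ be less than half the distance from the spectrum of $B$ to the imaginary axis. Put $W=|E|$ on $[s_a,s_0]$, and $W=|E(s_0)|e^{\gamma_0(s-s_0)/\varepsilon}$ on $[s_0,2s_0]$. For small $d$ we have $W(2s_0)\ge1$, because $w(s_0)=O(d^{3/2})$.

Let $N_y$ and $N_\eta$ be the suprema of $|\delta y|/W$ and $|\delta\eta|/W$. The weight $W$ increases in both directions from $s_0$, at a logarithmic rate at least $cs^{1/2}/\varepsilon$. So the third equation gives

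$$|\delta k|\le C\varepsilon s^{-1/2}(N_y+N_\eta)W .$$

The second equation, the dichotomy for $B$, and (8.2), (8.3) give

$$N_\eta\le C\varepsilon^{1/2}+C\varepsilon^{1/3}(N_y+N_\eta).$$

The first equation gives

$$|\delta y(s)-E(s)\delta y(s_a)|\le C\big(|\ln\varepsilon|N_\eta+d^{1/2}N_y\big)W(s).$$

For small $d$ it follows that $N_y=O(\varepsilon^{1/3})$ and $N_\eta=O(\varepsilon^{1/2})$. It also follows that $\delta y(s_1)$ differs from $E(s_1)\delta y(s_a)$ by at most half the modulus of the latter. Together with (8.3) and (8.4), this proves the stated estimates.

For a ramp we have $\delta k=0$, so the term $d^{1/2}N_y$ is absent. Moreover, the term $O(1)$ in (8.4) converges. Indeed, for fixed $R$ the part of the integral over $s\le R\varepsilon^{2/3}$ converges by the Riccati limit. The part over $s\ge1/R$ converges because $\xi_\pm/\varepsilon$ converges there, by (8.1) and Cauchy's estimate. The remaining part is $O(R^{-1/4})$. Hence $Q$ has a limit. $\square$

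## 9. Proof of Theorem 3 and examples

### 9.1. The FitzHugh–Nagumo model

The eigenvalues are $-\beta\gamma+\sqrt\beta\,\zeta^{\pm1}$, where

$$\zeta+\zeta^{-1}=(1+\beta\gamma-v^2)/\sqrt\beta .$$

Their product is $\beta\gamma(v^2+k^2)$. The point $\tau_c=\frac23ik^3$, where $v=ik$, is a generic fold. The function $v(\tau)$ is holomorphic in the plane slit along the imaginary axis outwards from $\pm\tau_c$. It maps each open quadrant into itself.

Hence $v^2$ is non-real in the two upper quadrants. There the eigenvalues have imaginary parts of opposite signs, and $\lambda_1$ is the one with negative imaginary part. So C holds in these quadrants, and $\Phi$ increases strictly along vertical lines. For bounded $\operatorname{Re}\tau$ and large $\operatorname{Im}\tau$ we have $-\operatorname{Im}\lambda_1\ge c|\tau|^{-2/3}$. Thus a sublevel set of $\Phi$ over a bounded real interval is a bounded region under a graph.

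In the left quadrant, $\lambda_1$ corresponds to $|\zeta|<1$. So wherever the eigenvalues are real on the boundary of this quadrant, $\lambda_1$ is the one of smaller modulus. This gives C and $\Phi\le r$ on the negative real axis.

*Case a).* The eigenvalues are real and positive on $[0,\tau_c)$. So $\Phi$ is constant on this segment, and $\Phi$ is smaller just to the left of it. Put $S=\Phi(0)=\Phi(\tau_c)$, and let $D$ be the part of the left quadrant where $\Phi<S$. Then A–C hold.

To construct $\mathcal C$, enter $D$ from $\tau_c$ and descend vertically almost to the real axis. Then move left, where $\operatorname{Re}\lambda_1>0$, until $\operatorname{Re}\tau$ lies in $(\tau_*,\tau_b)$. Descend to the axis and round the corners. So D holds.

The equation $r=S$ is the one in the theorem. Finally, $\Theta=-\operatorname{Im}\int_0^{\tau_c}\lambda_1d\tau\neq0$.

*Case b).* We have $y_d<k$, and $v=iy_d$ is a double point $\tau_d$. On $[0,\tau_d)$ the eigenvalues are complex conjugate, so $\Psi$ continues across this segment and C holds on it. On $[\tau_d,\tau_c)$ they are real and positive. Hence

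$$S=\Phi(\tau_c)=\Phi(\tau_d)=r(0)+E/2 .$$

The equilibrium is a focus for $|v|\le v_H$, and there $r=r(0)+P(v)/2$.

If $E<P(v_H)$, take for $D$ the set $\Phi<S$ over $(\tau_*^-,\tau_*^+)$. The curve $\Gamma$ runs from $\tau_*^-$ to $\tau_c$, down to $\tau_d$, and on to $\tau_*^+$. Conditions A–D hold, with $\mathcal C$ descending just to the left of the imaginary axis.

If $E>P(v_H)$, put $S_1=r(0)+P(v_H)/2<S$. This is the maximum of $r$ on $\tau\ge\tau_*$. Consider the set $\Phi<S_1$ over the real interval where $r<S_1$ and $v<v_H$. On this set put $h=S_1-\Phi$, and extend $h$ by symmetry and by zero. This weight is admissible, and Theorem 1 applies through the whole interval of instability. $\square$

**Remark.** In case b) with $E<P(v_H)$, denote the current by $\kappa$ and replace the ramp by $\kappa'=1/(1-\varsigma\kappa)$, with small $\varsigma>0$. The eigenvalues, as functions of $\kappa$, do not change. But now $d\Psi=(1-\varsigma\kappa)\lambda_1d\kappa$, so $\Phi$ increases strictly from the double point to the fold.

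For $\varsigma=0$, Lemma 2.1 applies at the double point with $|\vartheta|=3\pi/4$. Across the rest of $\Gamma\setminus\{\tau_c\}$ the phase continues analytically, and C holds there. Hence for small $\varsigma>0$ conditions A–D hold in a slightly deformed domain with one cut. The complex double eigenvalue now lies strictly inside $D$, and the delay passes its level.

### 9.2. Benoît's example

The conjecture in [8, §3.2] states that a solution with $r(\tau_0)>r(\tau_b)$ does not follow the slow solution beyond the focus–node point $\tau_b$. Theorem 3a) contradicts it. So does the model example of [8],

$$\varepsilon x_1'=\tau x_1+x_2+\varepsilon c_1,\qquad\varepsilon x_2'=(\tau-b)x_1+\tau x_2+\varepsilon c_2,\qquad\tfrac14<b<\tfrac12+\tfrac{\sqrt3}6 .$$

Here $\tau_b=b$ and $\lambda_{1,2}=\tau\mp p$, where $p=\sqrt{\tau-b}$ lies in the first quadrant. A ratio $\lambda_2/\lambda_1\in[0,1)$ would force $p+b/p<0$. This is impossible, so C holds.

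Below the parabola $\operatorname{Re}p=1/2$ we have $\operatorname{Im}\lambda_1<0$, so $\Phi$ increases upwards. On the parabola, $\Phi$ has minimum $S_c=b/2-1/12$, attained at the zero of $\lambda_1$. Hence Theorem 2a) applies for every $S<S_c$.

Since $S_c>b^2/2=r(b)$, solutions captured early enough follow the slow solution beyond $b$, up to every moment with $r<S_c$. The smooth weight in (7.1) remains admissible under small analytic perturbations of the system. So the conjecture fails on an open set of systems.

### 9.3. Condition C cannot be dropped

Consider the following system for two complex variables, so that $n=4$:

$$\varepsilon z'=(\tau-2i)z+\varepsilon y,\qquad\varepsilon y'=\mu y+\varepsilon,\qquad\mu=-2i\tau-2-i .$$

Take $I=[-1.9,1.9]$. Then $r=\tau^2/2$ and $\Psi=\tau^2/2-2i\tau$. For $S=3/2$, the curve $\Gamma$ is

$$\operatorname{Im}\tau=2-\sqrt{1+(\operatorname{Re}\tau)^2}.$$

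The eigenvalues vanish only at $\pm2i$ and $-\frac12\pm i$. So A and B hold, and all points of $\Gamma$ are regular. At the point $i\in\Gamma$ we have $\lambda_1=\mu$. The arc on which $\mu/\lambda_1\in(0,1)$ enters $D$, so C fails.

The bounded solution of the second equation is $y=\int_0^\infty e^{(s\mu+is^2)/\varepsilon}ds$. Consider the two solutions $z$ that are bounded as $\tau\to-\infty$ and as $\tau\to+\infty$. Their difference is $e^{\Psi/\varepsilon}$ times

$$\int_{\mathbb R}e^{-\Psi/\varepsilon}y\,d\tau=\sqrt{2\pi\varepsilon}\;e^{-(3/2+i/4)/\varepsilon}\int_0^\infty e^{-(2-i)(s-1/2)^2/\varepsilon}ds .$$

The modulus of this integral is of exact order $\varepsilon e^{-3/(2\varepsilon)}$. Thus the first solution departs near $\tau_*^+=\sqrt3$, and the conclusion of Theorem 2a) is false for this system.

## References

1. A. Neishtadt, On maximal delay of stability loss for dynamical bifurcations, arXiv:2606.07662.
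2. M. A. Shishkova, Examination of one system of differential equations with a small parameter in highest derivatives, Dokl. Akad. Nauk SSSR 209 (1973), 576–579.
3. A. I. Neishtadt, Persistence of stability loss for dynamical bifurcations I, II, Differential Equations 23 (1987), 1385–1391; 24 (1988), 171–176.
4. F. Diener, M. Diener, Maximal delay, in: Dynamic Bifurcations, Lecture Notes in Math. 1493, Springer, 1991.
5. A. I. Neishtadt, D. V. Treschev, Dynamical phenomena connected with stability loss of equilibria and periodic trajectories, Russian Math. Surveys 76 (2021), 883–926.
6. J.-L. Callot, Champs lents-rapides complexes à une dimension lente, Ann. Sci. École Norm. Sup. 26 (1993), 149–173.
7. M. G. Hayes, T. J. Kaper, P. Szmolyan, M. Wechselberger, Geometric desingularization of degenerate singularities in the presence of fast rotation, Indag. Math. 27 (2016), 1184–1203.
8. E. Benoît, Bifurcation delay – the case of the sequence: stable focus – unstable focus – unstable node, arXiv:0901.2883.
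9. P. Kaklamanos, C. Kuehn, N. Popović, M. Sensi, Entry-exit functions in fast-slow systems with intersecting eigenvalues, arXiv:2208.11559.
10. S. M. Baer, T. Erneux, J. Rinzel, The slow passage through a Hopf bifurcation: delay, memory effects, and resonance, SIAM J. Appl. Math. 49 (1989), 55–71.
11. J. Su, Delayed oscillation phenomena in the FitzHugh Nagumo equation, J. Differential Equations 105 (1993), 180–215.
12. J. Sjöstrand, Singularités analytiques microlocales, Astérisque 95 (1982).
13. M. Kashiwara, P. Schapira, Sheaves on Manifolds, Springer, 1990.
14. W. A. Coppel, Dichotomies in Stability Theory, Lecture Notes in Math. 629, Springer, 1978.
15. A. B. Vasil'eva, V. F. Butuzov, Asymptotic Expansions of Solutions of Singularly Perturbed Equations, Nauka, 1973.
16. F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.
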